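\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\Err}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\po}{\phi^\circ}
\newcommand{\pso}{\psi^\circ}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}

\title{Fully discrete curvature flows with arbitrary anisotropy}
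\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Crystalline flows, minimizing movements, finite elements, non-monotone schemes, error estimates}

\begin{document}

\begin{abstract}
We study the implicit variational scheme for anisotropic mean curvature flow when the total variation is discretized by forward differences, or by piecewise affine finite elements on an unstructured mesh. These discretizations have in general no comparison principle. We prove that the scheme converges if the slopes are capped and the redistancing is performed only up to a tolerance. The result holds in every dimension and through singularities, for arbitrary norms as surface tension and mobility, with a Lipschitz forcing term, and with no relation between the mesh size $\e$ and the time step $h$. It comes with an error estimate that is uniform in the anisotropy. When a small viscosity is added, the error is $O(h^{1/4}+\e^{1/5}|\log\e|^{1/2})$ for a suitable tolerance, and convergence persists for tolerances as small as $\e|\log\e|^2$.
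\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the approximation, in space and time, of sets $E(t)$ moving by the law
\begin{equation}\label{law}
V(x,t)=-\psi(\nu_{E(t)}(x))\bigl(\kappa^\phi_{E(t)}(x)+f(x,t)\bigr),\qquad x\in\partial E(t),\quad t\ge0 .
\end{equation}
Here $V$ is the velocity along the outer normal $\nu_{E(t)}$, the surface tension $\phi$ and the mobility $\psi$ are norms on $\R^N$, $\kappa^\phi$ is the mean curvature associated with $\phi$, and $f$ is a forcing term. We make no structural assumption on the two norms. They may be Euclidean, crystalline, or neither smooth nor crystalline.

For smooth norms, \eqref{law} has a unique level set solution in the viscosity sense \cite{CGG}. For nonsmooth norms in arbitrary dimension, well-posedness is due to Chambolle, Morini, Novaga and Ponsiglione \cite{CMP,CMNP,CMNP2} and to Giga and Po\v z\'ar \cite{GP}; see the survey \cite{GPs}. The standard way to compute the flow is the minimizing movements scheme of \cite{ATW,LS}, in the form given to it by Chambolle \cite{Cha}. With a time step $h>0$, one solves the Rudin--Osher--Fatemi (ROF) problem \cite{ROF}
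\begin{equation}\label{contscheme}
u^{k+1}=\operatorname*{argmin}_u\ \int\phi(Du)+\frac1{2h}\int\bigl(u-g^k-hf(\cdot,kh)\bigr)^2,
\end{equation}
where $g^k$ is the signed distance to $\{u^k\le0\}$ in the polar norm $\pso$. The convergence of this scheme as $h\to0$ is well understood \cite{EGI,Ish,CMP,CMNP}.

Much less is known once space is discretized, with mesh size $\e$. The redistancing step $u^k\mapsto g^k$ may move the interface by an amount of order $\e$, and it is repeated $1/h$ times. Unless $\e\ll h$, this can produce a drift or pin the interface \cite{BGN,MY}. Chambolle, De Gennaro and Morini \cite{CDM} found a lattice scheme that converges whatever the ratio $\e/h$. They require that $\psi=\phi$, that $f=0$, and that the Wulff shape be a rational zonotope. Zonotopes are nowhere dense among symmetric convex bodies when $N\ge3$.

Their proof uses in an essential way that the discrete ROF problem is order preserving and translation invariant. This limits its scope, since lattice total variations built from submodular interactions of finite range always have crystalline limits \cite{CGL}. For general anisotropies one uses in practice finite differences or finite elements \cite{Cha,OOTT,Poz}, which are not monotone. It is pointed out in \cite[Section~6]{CDM} that the joint limit $\e=h\to0$ is not understood for such discretizations. The sequel \cite{CDM2} treats monotone schemes for the isotropic flow when $h\gtrsim\e^2$. Its introduction mentions three further obstacles: finite element meshes are not translation invariant, approximate distance functions do not seem accurate enough, and the method gives no error estimate.

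We show that all these difficulties disappear after a simple change in the algorithm. Let $u^k$ be a function on the nodes $x_i$ of the mesh, and let $S^k$ be a rough approximation of the signed distance to $\{u^k\le0\}$. Instead of replacing $u^k$ by $S^k$, we fix a \emph{tolerance} $\delta\ge0$ and put
\begin{equation}\label{clampintro}
g^k=\max\bigl\{S^k-\delta,\ \min\{u^k,\,S^k+\delta\}\bigr\}.
\end{equation}
We then solve \eqref{contscheme} by forward differences or piecewise affine elements, among functions whose slopes along the edges are at most a fixed large constant $L$. In the continuum this constraint would be inactive. We also allow, but do not require, a viscosity term $\frac\mu2\int|\nabla u|^2$.

Our main result, Theorem~\ref{thm:main}, bounds the error of this scheme in terms of $\e,h,\delta,\mu$. Here is a particular case. Let $U$ be the level set solution of \eqref{law} with a periodic, $1$-Lipschitz datum $U_0$ that vanishes somewhere. Take $u^0=U_0$, $\delta=\e^{3/5}|\log\e|$ and $\mu=\e^{2/5}|\log\e|$. Then, for all $\e$ and $h$,
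\begin{equation}\label{rateintro}
u^k_i\ \text{ has the sign of }\ U(x_i,kh)\quad\text{whenever}\quad |U(x_i,kh)|\ge Ce^{Ckh}\bigl(h^{1/4}+\e^{1/5}|\log\e|^{1/2}\bigr).
\end{equation}
The constant depends on $\phi$ and $\psi$ only through their equivalence constants with the Euclidean norm. Without viscosity we obtain the exponent $1/7$ in place of $1/5$. More generally, the scheme converges, up to fattening, as soon as the parameters tend to zero and
\begin{equation}\label{regime}
\frac{\max\{\delta,h\}\,\max\{\mu,\sqrt\e\}}{\e|\log\e|}\longrightarrow+\infty .
\end{equation}
For instance, $\delta=\e|\log\e|^2$ and $\mu=|\log\e|^{-1/2}$ work for every $h$. With $\delta\le c\e$, on the other hand, the scheme can pin every set (Remark~\ref{rem:pinning}).

Let us compare this with other earlier results. For the isotropic flow, Nochetto and Verdi \cite{NV} proved convergence past singularities of a phase field method on strongly acute meshes, and Deckelnick \cite{Dec} proved an error bound for a monotone difference scheme. Rates for polygonal approximations of convex planar curves are given in \cite{Gir}. We know of no published error estimate, valid through singularities, for a fully discrete approximation of a crystalline flow in dimension $N\ge3$.

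The proof starts from the idea of \cite{CMP}: away from an evolving set, the distance to it is a supersolution of the total variation flow, and comparison can be proved by integral estimates. To use this without monotonicity we need smooth barriers, although $\phi$ is not smooth. They come from the following observation. If $\partial_tv\le\Div\zeta$ with $\zeta\in\partial\phi(\nabla v)$, then $P=e^{v/\lambda}$ and $J=P\zeta$ satisfy
\begin{equation}\label{convexform}
\lambda\,\partial_tP+\phi(\nabla P)\le\Div J,\qquad \po(J)\le P .
\end{equation}
This condition is \emph{convex} in $(P,J)$, so it survives convolution with a Gaussian $G$. We take $w=\lambda\log(G*e^{v/\lambda})$ as a barrier and control an exponential moment of $w-u^k$. The ROF step increases this moment only slightly. Thanks to the tolerance, the redistancing does not increase it at all.

Several ingredients have classical counterparts. The function $w$ is a Hopf--Cole version of the sup-convolution, and mollifying the subsolutions of a convex equation is Krylov's device \cite{Kry}. We double the time variable as in \cite{CL,Kuz}. Testing a finite element equation with a rapidly growing function of the unknown, and absorbing the error by a viscosity, is known for conservation laws \cite{Sze}. Reinitializing a level set function only when it has strayed from a distance function is common practice \cite{PMOZK}.

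We close with two comments on what is not proved. First, \eqref{regime} does not cover the case $\delta=0$, $\e=h$. With $\delta=0$ and a viscosity we reach $h=\e|\log\e|^2$, but the convergence of the unmodified algorithm for $\e=h$ remains open. In particular the theorem of \cite{CDM}, whose scheme needs no tolerance, is not a special case of ours. Second, we do not claim that the exponents in \eqref{rateintro} are optimal.

Section~\ref{sec:flows} collects what we need about the continuous flow. Section~\ref{sec:ROF} introduces the discrete ROF problem and proves the inequality that replaces the comparison principle. The scheme and the barriers are described in Section~\ref{sec:scheme}. The main theorem is stated and proved in Section~\ref{sec:conv}. The properties of the barriers are verified in Appendix~\ref{app}.

\section{Level set and distributional curvature flows}\label{sec:flows}

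Let $N\ge2$. In order to have finitely many unknowns we work on the torus $\T=\R^N/\Z^N$, and identify functions and sets on $\T$ with periodic ones on $\R^N$. After rescaling, this covers bounded sets of $\R^N$ on bounded time intervals. We fix $\Lambda\ge1$ such that
\begin{equation}\label{data}
\Lambda^{-1}|p|\le\phi(p),\psi(p)\le\Lambda|p|,\qquad |f|\le\Lambda,\qquad f\text{ is $\Lambda$-Lipschitz on }\T\times[0,\infty).
\end{equation}
The polar norms $\po,\pso$ obey the same bounds. We write $\W=\{\po\le1\}$ for the Wulff shape and
\[
\dist(x,F)=\inf_{y\in F}\pso(x-y),
\]
with $\inf\emptyset=+\infty$. Recall that $z\in\partial\phi(p)$ if and only if $\po(z)\le1$ and $z\cdot p=\phi(p)$. We call a norm \emph{smooth} if its square is uniformly convex and of class $C^\infty$ away from the origin. Every norm is a limit of smooth ones.

We use two known results. The first is proved in \cite[Section~5]{CMNP}; see also \cite{CMNP2}.

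\begin{theorem}\label{thm:known}
For every continuous $U_0:\T\to\R$ there is a unique level set solution $U\in C(\T\times[0,\infty))$ of \eqref{law} with datum $U_0$, in the sense of \cite{CMNP}. It has the following properties.
\begin{itemize}
\item[(i)] If $\phi,\psi$ are smooth, $U$ is the viscosity solution of
\begin{equation}\label{levelset}
\partial_tU=\psi(\nabla U)\bigl(\Div\nabla\phi(\nabla U)+f\bigr).
\end{equation}
\item[(ii)] If $\phi_n\to\phi$ and $\psi_n\to\psi$, the corresponding solutions converge to $U$ locally uniformly.
\item[(iii)] For all but countably many $\ell$, the set $\{U\le\ell\}$ is the closure of $\{U<\ell\}$ in space-time.
\end{itemize}
\end{theorem}

By (i) and (ii), $|U|\le\max|U_0|$. The second result is \cite[Lemma~2.6]{CMNP2}, in the form established in its proof.

\begin{lemma}\label{lem:known}
Let $\phi,\psi$ be smooth, and let $\tilde f$ be bounded, continuous and $\tilde L$-Lipschitz in space with respect to $\pso$. Let $K\subseteq\R^N\times[0,\infty)$ be closed, and assume that $-\chi_K$ is a viscosity supersolution of \eqref{levelset} with forcing $\tilde f$. Then, before the extinction time of $K$, the function $d(x,t)=\dist(x,K(t))$ satisfies
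\[
\partial_td\ge\Div\nabla\phi(\nabla d)+\tilde f-\tilde Ld
\]
in the sense of distributions in $\{d>0,\ t>0\}$.
\end{lemma}

For a general mobility, the level sets of $d$ obey no curvature or speed bound that is uniform in the norms. We restore such bounds by thickening the sets in space and time.

\begin{lemma}\label{lem:thick}
Let $\phi,\psi$ be smooth, $\ell\in\R$, $F(t)=\{U(\cdot,t)\ge\ell\}$ and $0<\rho\le1$. Assume that $F(\bar t)\ne\emptyset$. There is a closed set $K\subseteq\T\times[0,\bar t]$ with nonempty time slices such that $d(x,t)=\dist(x,K(t))$ and $z=\nabla\phi(\nabla d)$ satisfy, with $C=C(N,\Lambda)$:
\begin{itemize}
\item[(i)] $\dist(\cdot,F(t))-3\Lambda^2\rho\le d(\cdot,t)\le\dist(\cdot,F(t))$;
\item[(ii)] $d(\cdot,t)\ge d(\cdot,s)-C(t-s)/\rho$ for $s\le t$, and $t\mapsto d(\cdot,t)$ is left-continuous in $C(\T)$;
\item[(iii)] $\Div z(\cdot,t)\le(N-1)/\rho$ in the sense of distributions in $\{d(\cdot,t)>0\}$, for every $t$;
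\item[(iv)] $\partial_td\ge\Div z-f-C(\rho+d)$ in the sense of distributions in $\{d>0,\ 0<t<\bar t\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The $\phi$-curvature of $R\W$ is $(N-1)/R$. Hence a Wulff shape whose radius $R\le1$ solves $R'=-C/R$ shrinks faster than the flow, for a suitable $C$. By comparison with these shapes there is $\tau_1=c(N,\Lambda)\rho^2\le\rho$ such that
\begin{equation}\label{holder}
F(t+\sigma)\subseteq F(t)+\tfrac\rho2\W\qquad\text{for }t\ge0,\quad 0\le\sigma\le2\tau_1 .
\end{equation}
For $t\ge0$ define
\[
K(t)=\bigcup_{0\le\sigma\le\tau_1}\Bigl(F(t+\sigma)+\rho\bigl(2-\tfrac{\sigma}{\tau_1}\bigr)\W\Bigr).
\]
Then $F(t)\subseteq K(t)\subseteq F(t)+3\rho\W$, which gives (i). Moreover $K=\{U'\ge\ell\}$, where $U'(x,t)$ is the maximum of $U(x-y,t+\sigma)$ over $0\le\sigma\le\tau_1$ and $\po(y)\le\rho(2-\sigma/\tau_1)$. In particular $K$ is closed.

We claim that $K(t+r)\subseteq K(t)+(\rho r/\tau_1)\W$ for $0\le r\le\tau_1$. For the terms of the union with $\sigma+r\le\tau_1$ this is immediate. By \eqref{holder}, the other terms are contained in $F(t)+(\frac32\rho+\rho r/\tau_1)\W$, and the claim follows. It shows that $K(t)\neq\emptyset$ for $t\le\bar t$, and gives the inequality in (ii). Since $K$ is closed, $d$ is lower semicontinuous. Together with that inequality and the Lipschitz bound in space, this gives the left-continuity.

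The function $U'$ is a viscosity subsolution of \eqref{levelset} with forcing $f+C\rho$, being a continuous supremum of subsolutions. As the equation is geometric, $-\chi_K$ is a supersolution with forcing $-f-C\rho$. Thus (iv) follows from Lemma~\ref{lem:known}.

To prove (iii), fix $t$. The function $d(\cdot,t)$ is locally semiconcave where it is positive. By the chain rule in $BV$ and the monotonicity of $\nabla\phi$, the distribution $\Div z$ is there a measure with nonpositive singular part and with density $D^2\phi(\nabla d):\nabla^2d$. Now $K(t)$ is a union of translates of $\rho\W$. Hence, at a point of twice differentiability, $d$ is touched from above by $\dist(\cdot,y+\rho\W)$ for some $y$. The sublevel sets of this function are translates of the smooth convex bodies with support functions $\rho\phi+r\psi$, $r>0$. Their $\phi$-curvature is the trace of $D^2\phi\,(\rho D^2\phi+rD^2\psi)^{-1}$ on the tangent space, which is at most $(N-1)/\rho$.
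\end{proof}

\section{The discrete Rudin--Osher--Fatemi problem}\label{sec:ROF}

\subsection{Meshes and discrete operators}
Let $0<\e\le1/4$. We are given a finite set of nodes $x_i\in\T$ and a finite family of $N$-simplices $T$ whose vertices are nodes. The simplices need not tile $\T$. Each of them carries a weight $\omega_T>0$ and a point $x_T\in T$. We denote by $b_{T,i}$ the barycentric coordinates of $x_T$, with $b_{T,i}=0$ if $x_i$ is not a vertex of $T$. The mass of the node $x_i$ is
\[
m_i=\sum_T\omega_Tb_{T,i}.
\]
For a nodal function $u=(u_i)$, let $D_Tu$ be the gradient of its affine interpolant on $T$. A function $w$ on $\T$ is also regarded as a nodal function, with $w_i=w(x_i)$. The discrete divergence of a vector field $Z$ on $\T$ is defined by
\[
\sum_im_iu_i(\Div_\e Z)_i=-\sum_T\omega_T\,Z(x_T)\cdot D_Tu\qquad\text{for all }u.
\]
We assume the following.
\begin{itemize}
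\item[(M1)] Every point of $\T$ is within $\e$ of a node. Each $T$ has diameter at most $\e$ and contains a ball of radius $\e/\Lambda$.
\item[(M2)] $\sum_T\omega_T=1$ and $m_i\ge\e^N/\Lambda$. The total weight of the simplices with vertex $x_i$ is at most $\Lambda m_i$.
\item[(M3)] $(\Div_\e Z)_i=\Div Z(x_i)$ whenever $Z$ is affine on the closed ball $\overline B_\e(x_i)$.
\end{itemize}
By Taylor's formula, for smooth $w$ and $Z$,
\begin{equation}\label{taylor}
\max_{x\in T}|D_Tw-\nabla w(x)|\le C\e\max_T|D^2w|,\qquad
|(\Div_\e Z)_i-\Div Z(x_i)|\le C\e\max_{\overline B_\e(x_i)}|D^2Z| .
\end{equation}

\begin{remark}
There are two main examples.

\emph{Finite elements.} Take any quasi-uniform, shape regular triangulation of $\T$, with $\omega_T=|T|$ and $x_T$ the barycenter. The $m_i$ are the lumped masses, and (M3) follows by integrating by parts against a hat function. There is no acuteness condition.

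\emph{Forward differences.} On the grid of step $1/n$, attach to each node $x_i$ the simplex spanned by $x_i$ and its $N$ forward neighbours, with $\omega_T=n^{-N}$, $x_T=x_i$ and $\e=\sqrt N/n$. Then $D_T$ is the forward gradient and $\Div_\e$ the backward divergence, as in \cite{Cha}.
\end{remark}

\subsection{An exponential inequality}
Fix $L>0$, $h\in(0,1]$ and $\mu\in[0,1]$. Given a nodal function $\hat g$, we denote by $\mathrm{ROF}(\hat g)$ the unique minimizer of
\begin{equation}\label{ROF}
\sum_T\omega_T\Bigl(\phi(D_Tu)+\frac\mu2|D_Tu|^2\Bigr)+\frac1{2h}\sum_im_i(u_i-\hat g_i)^2
\end{equation}
among the nodal functions $u$ such that
\begin{equation}\label{cap}
|u_i-u_j|\le L|x_i-x_j|\qquad\text{whenever $x_i,x_j$ are vertices of the same simplex.}
\end{equation}

We compare this minimizer with smooth functions of the following kind. Let $0<\lambda\le\alpha\le1$ and $A\ge1$. We consider a function $w$, a vector field $Z$ and a function $H>0$, all smooth on $\T$, such that
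\begin{equation}\label{smooth}
\begin{gathered}
|\nabla w|\le L,\qquad \po(Z)\le1,\qquad \Delta w=H-\frac{N+1}\alpha,\\
H+|DZ|\le\frac A\lambda,\qquad |D^2w|\le AH,\qquad |D^3w|+|D^2Z|\le\frac{AH}\lambda .
\end{gathered}
\end{equation}
We do not ask that $Z\in\partial\phi(\nabla w)$. The defect in this inclusion is included in the quantity that plays the role of the curvature:
\begin{equation}\label{defK}
\gamma=\phi(\nabla w)-Z\cdot\nabla w\ge0,\qquad \K=\Div Z-\frac\gamma\lambda .
\end{equation}

\begin{proposition}\label{prop:key}
There is $C_*=C_*(N,\Lambda,L,A)\ge1$ with the following property. Assume \eqref{smooth} and $\lambda\ge C_*\e$. Let $u=\mathrm{ROF}(\hat g)$ for some $\hat g$, let $a\in\R$, and put
\[
\xi_i=\exp\Bigl(\frac{w_i-a-u_i}{2\lambda}\Bigr),\qquad\beta_i=(\xi_i-\e^2)^+ .
\]
If $\sum_im_i\beta_i\ge1$, then
\begin{equation}\label{key}
\sum_im_i\beta_i\Bigl(\K_i-\frac{u_i-\hat g_i}h\Bigr)\le C_*\Bigl(\frac\mu\alpha+\frac{(C_*\e-\mu\lambda)^+}{\lambda^2}+\e\Bigr)\sum_im_i\beta_i .
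\end{equation}
\end{proposition}

\begin{proof}
In this proof $C$ depends on $N,\Lambda,L,A$. Let $q_T=D_Tw-D_Tu$ and $\xi_T=\sum_ib_{T,i}\xi_i$, and set
\[
X=\sum_im_i\xi_i,\qquad \mathcal H=\sum_im_i\xi_iH_i,\qquad \mathcal Q=\frac1\lambda\sum_T\omega_T\xi_T|q_T|^2 .
\]
By \eqref{cap} and (M1), $|D_Tu|+|q_T|\le C$. Hence $\mathcal H+\mathcal Q\le CX/\lambda$. For two vertices of $T$ we have $\xi_j=\xi_i\exp(q_T\cdot(x_j-x_i)/2\lambda)$. Since $\e\le\lambda$, this gives
\begin{equation}\label{chain}
\Bigl|D_T\xi-\frac{\xi_T}{2\lambda}q_T\Bigr|\le C\frac\e{\lambda^2}\,\xi_T|q_T|^2 .
\end{equation}
Also $|\nabla H|\le CH/\lambda$ by \eqref{smooth}. So the values of $H$ on a ball of radius $\e$ are comparable, a fact we use without further mention.

\textbf{Step 1.} (Optimality.) If $u_i-u_j=L|x_i-x_j|$, then $w_i-u_i\le w_j-u_j$, and so $\beta_i\le\beta_j$. Thus $u+t\beta$ satisfies \eqref{cap} for small $t>0$. Differentiating \eqref{ROF} at $t=0^+$, we find $z_T\in\partial\phi(D_Tu)$ such that
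\[
-\sum_im_i\beta_i\frac{u_i-\hat g_i}h\le\sum_T\omega_T(z_T+\mu D_Tu)\cdot D_T\beta .
\]
We have $|\beta-\xi|\le\e^2$, hence $|D_T\beta-D_T\xi|\le C\e$. Moreover $|\K|\le C/\e$. The left-hand side of \eqref{key} is therefore at most
\[
\sum_im_i\xi_i\K_i+\sum_T\omega_T(z_T+\mu D_Tu)\cdot D_T\xi+C\e .
\]
By \eqref{taylor} and \eqref{smooth}, this is at most $I_1+\mu I_2+C\e\mathcal H/\lambda+C\e$, where
\[
I_1=\sum_T\omega_T\bigl(z_T-Z(x_T)\bigr)\cdot D_T\xi-\frac1\lambda\sum_im_i\xi_i\gamma_i,\qquad
I_2=\sum_T\omega_TD_Tu\cdot D_T\xi .
\]

\textbf{Step 2.} (The total variation term.) Let $x_i$ be a vertex of $T$, let $p=\nabla w(x_i)$, and set $j(x)=\phi(p)-Z(x)\cdot p$. This function is nonnegative and $j(x_i)=\gamma_i$. Hence
\[
j(x_T)\le j(x_T)+j(2x_i-x_T)\le2\gamma_i+C\e^2H_i/\lambda .
\]
Since $(z_T-Z(x_T))\cdot D_Tu\ge0$, we obtain
\[
\bigl(z_T-Z(x_T)\bigr)\cdot q_T\le\phi(D_Tw)-Z(x_T)\cdot D_Tw\le j(x_T)+C\e H_i\le2\gamma_i+C\e H_i .
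\]
Multiply by $\omega_Tb_{T,i}\xi_i/2\lambda$, sum over $i$ and $T$, and use \eqref{chain}. The terms containing $\gamma$ cancel, and we get
\[
I_1\le C\frac\e\lambda(\mathcal H+\mathcal Q).
\]

\textbf{Step 3.} (The viscosity term.) Write $D_Tu=\nabla w(x_T)+(D_Tw-\nabla w(x_T))-q_T$. By \eqref{taylor} and \eqref{smooth}, the first part contributes to $I_2$
\[
-\sum_im_i\xi_i(\Div_\e\nabla w)_i\le-\mathcal H+\frac{N+1}\alpha X+C\frac\e\lambda\mathcal H .
\]
By \eqref{chain}, the second part contributes at most $C\e\mathcal H/\lambda$, and the third at most $-\mathcal Q/2+C\e\mathcal Q/\lambda$.

Altogether, the left-hand side of \eqref{key} is at most
\[
\Bigl(C\frac\e\lambda-\frac\mu2\Bigr)(\mathcal H+\mathcal Q)+C\frac\mu\alpha X+C\e .
\]
We conclude using $\mathcal H+\mathcal Q\le CX/\lambda$ and $1\le X\le2\sum_im_i\beta_i$.
\end{proof}

\section{The minimizing movements scheme}\label{sec:scheme}

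\subsection{Redistancing up to a tolerance}
For a nodal function $u$, let $\sd_\e(u)_i$ be the number
\[
\dist\bigl(x_i,\{x_j:u_j\le0\}\bigr)-\dist\bigl(x_i,\{x_j:u_j>0\}\bigr),
\]
truncated to $[-1,1]$. It depends only on the signs of $u$.

\begin{definition}\label{def:redist}
Let $\delta\in[0,1]$. A nodal function $g$ is a \emph{$\delta$-redistancing} of $u$ if
\[
g=\max\bigl\{S-\delta,\ \min\{u,\,S+\delta\}\bigr\}\qquad\text{for some $S$ with}\quad|S-\sd_\e(u)|\le\Lambda\e+\delta/2 .
\]
\end{definition}

One may take $S=\sd_\e(u)$. On a triangulation one may also take the truncated signed distance to the zero sublevel set of the interpolant of $u$. Any other method of computing distances is allowed, provided that its error is at most $\delta/2$. In all cases
\begin{equation}\label{clamp}
g\ge\min\bigl\{u,\ \sd_\e(u)+\tfrac\delta2-\Lambda\e\bigr\},\qquad g\ge\sd_\e(u)-\tfrac{3\delta}2-\Lambda\e ,
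\end{equation}
and the symmetric upper bounds hold. The next lemma contains all that we need to know about $\sd_\e$.

\begin{lemma}\label{lem:sd}
Let $K\subseteq\T$ be closed and nonempty, $d=\dist(\cdot,K)$ and $2\Lambda\e<R\le1$. If $\pm u>0$ at all nodes of $\{d<R\}$, then $\pm\sd_\e(u)\ge R-d-3\Lambda\e$ at all nodes.
\end{lemma}

\begin{proof}
We treat the upper sign; the other case is the same. If $u_i>0$, every node with $u_j\le0$ has $d(x_j)\ge R$, so it lies at distance at least $R-d(x_i)$ from $x_i$. If $u_i\le0$, then $d(x_i)\ge R$. On a shortest segment from $x_i$ to $K$, take the point at distance $R-2\Lambda\e$ from $K$, and a node $x_j$ within $\e$ of it. Then $d(x_j)<R$, so $u_j>0$, and $\pso(x_i-x_j)\le d(x_i)-R+3\Lambda\e$.
\end{proof}

\subsection{The discrete scheme}
Let $t_k=kh$. We allow the ROF problem to be solved inexactly, with an accuracy measured by $\varkappa\ge0$.

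\begin{definition}\label{def:scheme}
A sequence $(u^k)_{k\ge0}$ of nodal functions is a \emph{discrete flow} if for every $k$ there is a $\delta$-redistancing $g^k$ of $u^k$ such that
\[
|u^{k+1}-\bar u^{k+1}|\le h\varkappa,\qquad\text{where}\quad\bar u^{k+1}=\mathrm{ROF}\bigl(g^k+hf(\cdot,t_k)\bigr).
\]
\end{definition}

Discrete flows exist from every $u^0$. The approximation of $E(t_k)$ is the set of nodes where $u^k\le0$.

\subsection{Smooth barriers}\label{sec:barriers}
In this subsection $\phi,\psi$ are smooth and $L\ge2\Lambda$. We let $d$ be given by Lemma~\ref{lem:thick}, with $\rho$ small depending on $N,\Lambda$. We fix $\lambda\ge\e$, put
\[
\eta=\lambda|\log\e|,\qquad\alpha=\frac\rho{64\Lambda^2},
\]
and assume that $\eta\le\rho^3$. In particular $\e\le\lambda\le\eta\le\alpha$.

The natural barrier is $\rho-d$. We bend it slightly downwards on both sides of its zero level set, and flatten it near $K$. Let $\Gamma$ be the convex $C^1$ function with $\Gamma(\rho)=0$ such that
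\[
\Gamma'=0\ \text{ on }(-\infty,\tfrac\rho4],\quad\ \Gamma'=1-\rho^2\ \text{ on }[\tfrac\rho2,\tfrac{3\rho}4],\quad\ \Gamma'=1\ \text{ on }[\tfrac{7\rho}8,\rho],\quad\ \Gamma'=1+\rho^2\ \text{ on }[2\rho,\infty),
\]
with $\Gamma'$ affine on the remaining intervals. Put $v=-\Gamma(d)$ and $B=\{d\le\rho/2\}\cup\{d\ge3\rho\}$. Then $v$ is $2\Lambda$-Lipschitz in space, and
\begin{equation}\label{propv}
v\le\rho-d,\qquad v=\rho-d\ \text{ where }\tfrac{7\rho}8\le d\le\rho,\qquad v\le\rho-d-\frac{\rho^3}4\ \text{ on }B .
\end{equation}
Let $G(y)=(2\pi\alpha\lambda)^{-N/2}e^{-|y|^2/2\alpha\lambda}$. For $0\le s\le\bar t$ we define
\[
w(\cdot,s)=\lambda\log\bigl(G*e^{v(\cdot,s)/\lambda}\bigr),\qquad
w^*(x,s)=\max_{y\in\R^N}\Bigl\{\rho-d(x+y,s)-\frac{|y|^2}{2\alpha}\Bigr\}.
\]
The maximum is attained for some $|y|\le2\Lambda\alpha$.

\begin{lemma}\label{lem:barrier}
There are constants $A,C,C_1$ depending only on $N,\Lambda$, and Borel functions $Z,H,\Pi$ on $\T\times[0,\bar t]$ with $0\le\Pi\le1$, such that the following hold with $M=C_1/\rho>\Lambda$.
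\begin{itemize}
\item[(a)] At every time, $(w,Z,H)$ satisfies \eqref{smooth}, and the function $\K$ in \eqref{defK} satisfies $\K\ge-M$.
\item[(b)] For every $x$ the function $w(x,\cdot)$ is left-continuous. For $0<s<t\le\bar t$,
\[
w(x,t)-w(x,s)\le2M(t-s)\qquad\text{and}\qquad w(x,t)-w(x,s)\le\int_s^tR(x,r)\,dr,
\]
where $R=\K+f+2M\Pi+C\rho$.
\item[(c)] For all $x,y,s$,
\[
v(x+y,s)-\frac{|y|^2}{2\alpha}-C\eta\le w(x,s)\le w^*(x,s)+C\eta .
\]
Moreover $w\le w^*+C\eta-\rho^3/4$ wherever $\Pi>\rho^2$.
\end{itemize}
\end{lemma}

The proof is given in Appendix~\ref{app}. By (b), the function $w$ is almost a subsolution, except where $\Pi$ is large. We now show that the redistancing cannot pull a function down to the barrier when $\delta\gg\eta$. We also show that it lifts the function well above the barrier where $\Pi$ is large.

\begin{lemma}\label{lem:redist}
Fix $s\in[0,\bar t]$ and $0\le a\le\rho/12$. Assume that $u\ge w(\cdot,s)-a$ at all nodes, and let $g$ be a $\delta$-redistancing of $u$. Then $u>0$ at the nodes where $d(\cdot,s)<7\rho/8$. Moreover, with $C=C(N,\Lambda)$,
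\begin{align}
g&\ge\min\bigl\{u,\ w(\cdot,s)-a+\tfrac\delta2-C\eta\bigr\}&&\text{at all nodes},\label{red1}\\
g&\ge w(\cdot,s)-a+\tfrac{\rho^3}4-\tfrac{3\delta}2-C\eta&&\text{at the nodes where }\Pi(\cdot,s)>\rho^2.\label{red2}
\end{align}
\end{lemma}

\begin{proof}
We omit $s$. Let $|y|\le2\Lambda\alpha$, so that $|y|^2/2\alpha\le\rho/32$. By Lemma~\ref{lem:barrier}(c),
\[
u\ge v(\cdot+y)-a',\qquad\text{where}\quad a'=a+\frac{|y|^2}{2\alpha}+C\eta\in\Bigl[0,\frac\rho8\Bigr].
\]
By \eqref{propv} and the monotonicity of $\Gamma$, we have $u>0$ at the nodes where $d(\cdot+y)<\rho-a'$. The choice $y=0$ gives the first assertion. Lemma~\ref{lem:sd}, applied to $K-y$, gives $\sd_\e(u)\ge\rho-a'-d(\cdot+y)-3\Lambda\e$. Maximizing over $y$ we get $\sd_\e(u)\ge w^*-a-C\eta$. Now \eqref{red1} and \eqref{red2} follow from \eqref{clamp} and Lemma~\ref{lem:barrier}(c).
\end{proof}

\section{Convergence of the scheme}\label{sec:conv}

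We can now state the main result. The length $\lambda$ that appears in it is not a parameter of the algorithm, and may be chosen so as to optimize the bound.

\begin{theorem}\label{thm:main}
Let $\phi,\psi$ be norms. Assume \eqref{data}, \textup{(M1)--(M3)} and $L\ge4\Lambda$. There are constants $C_0,C$, depending only on $N,\Lambda,L$, with the following property. Given $\lambda\ge C_0\e$, put
\begin{equation}\label{error}
\Err=h^{1/4}+\mu^{1/2}+\bigl(\delta+\lambda|\log\e|\bigr)^{1/3}+\frac{(C_0\e-\mu\lambda)^+}{\lambda^2}+\frac{(C_0\lambda|\log\e|-\delta)^+}h+\varkappa .
\end{equation}
Let $U$ be the level set solution of \eqref{law} whose datum $U_0$ is $1$-Lipschitz and vanishes somewhere. Let $(u^k)$ be a discrete flow such that $u^0_i\,U_0(x_i)>0$ whenever $|U_0(x_i)|\ge\Err$. Then, for all $k$ and $i$,
\[
|U(x_i,t_k)|\ge Ce^{Ct_k}\Err\quad\Longrightarrow\quad u^k_i\,U(x_i,t_k)>0 .
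\]
\end{theorem}

The main step is an avoidance principle for short times and smooth norms, with constants that do not depend on the smoothness.

\begin{proposition}\label{prop:avoid}
Let $\phi,\psi$ be smooth. Assume \eqref{data}, \textup{(M1)--(M3)} and $L\ge2\Lambda$. There are $C_0,c,T_0>0$, depending only on $N,\Lambda,L$, with the following property. Let $\lambda\ge C_0\e$, $0<\rho\le c$ and $\Err\le c\rho$. Let $F(t)=\{U(\cdot,t)\ge\ell\}$ for some $\ell\in\R$. If a discrete flow satisfies
\[
u^0>0\quad\text{at the nodes where }\dist(\cdot,F(0))<5\Lambda^2\rho,
\]
then, whenever $t_n\le T_0$,
\[
u^n>0\quad\text{at the nodes where }\dist(\cdot,F(t_n))<\rho/2 .
\]
\end{proposition}

\begin{proof}
We may assume that $n\ge1$ and $F(t_n)\neq\emptyset$. We use the barrier of Section~\ref{sec:barriers} with $\bar t=t_n$. The constants $C$ below depend only on $N,\Lambda,L$. We will choose $C_0\ge C_*$ and a constant $C_2$ large in terms of them, then set $T_0=1/(32C_2)$, and finally take $c$ small. Since $\Err\le c\rho$,
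\begin{equation}\label{small}
h\le c^4\rho^4,\qquad\mu\le\rho^2,\qquad\delta+\eta\le c^3\rho^3,\qquad\theta:=h\varkappa+(C_0\eta-\delta)^+\le h\rho .
\end{equation}
Moreover, the factor in front of the sum on the right of \eqref{key} is at most $C\rho$.

We compare $u^k$ with the barrier at all times $s$ in a window $J_k$, with a penalty that depends on $s-t_k$. Let
\[
\tau=\frac\rho{128M},\qquad J_k=[t_k,t_k+3\tau]\cap[0,\bar t],\qquad\Theta(\sigma)=\frac M\tau(\sigma-\tau)^2,\qquad a_k(s)=C_2\rho\,t_k+\Theta(s-t_k).
\]
Then $h\le\tau$ for $c$ small, and $0\le a_k\le\rho/16$ on $J_k$ for $k\le n$.

Let $\Psi:\R\to\R$ be the convex nondecreasing $C^1$ function that vanishes on $(-\infty,-4\eta]$ and satisfies $2\lambda\Psi'(r)=(e^{r/2\lambda}-\e^2)^+$. Integrating, and using $\log x\le x/2$, we find
\begin{equation}\label{Psi}
\tfrac12e^{r/2\lambda}-\e^2\le\Psi(r)\le(e^{r/2\lambda}-\e^2)^+ .
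\end{equation}
Define the nodal functions
\begin{align*}
p^k(s)&=w(\cdot,s)-a_k(s)-\bar u^k&&(k\ge1),\\
\tilde p^k(s)&=w(\cdot,s)-a_k(s)-g^k+2hM\bigl(\Pi(\cdot,s)-\rho^2\bigr)-\theta&&(k\ge0),
\end{align*}
and put $\Phi_k(s)=\sum_im_i\Psi(p^k_i(s))$ and $\tilde\Phi_k(s)=\sum_im_i\Psi(\tilde p^k_i(s))$. We prove by induction that $\tilde\Phi_k\le1$ on $J_k$.

\textbf{Step 1.} (The initial datum.) By Lemma~\ref{lem:thick}(i), $u^0>0$ at the nodes where $d(\cdot,0)<2\rho$. Lemma~\ref{lem:sd} and \eqref{clamp} give $g^0\ge2\rho-d(\cdot,0)-C(\delta+\eta)$. We may assume that $C_1$ exceeds the constant in Lemma~\ref{lem:thick}(ii), as it does in Appendix~\ref{app}. Then, for $s\in J_0$,
\[
w^*(\cdot,s)\le\rho-d(\cdot,s)+\tfrac12\Lambda^2\alpha\le\rho-d(\cdot,0)+\tfrac\rho{32}.
\]
Hence $\tilde p^0(s)\le-\frac{31}{32}\rho+C(\delta+\eta)+2hM\le-4\eta$, and $\tilde\Phi_0=0$ on $J_0$.

\textbf{Step 2.} (The ROF step.) Let $k<n$ and assume that $\tilde\Phi_k\le1$ on $J_k$. We show that
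\begin{equation}\label{step2}
\Phi_{k+1}\le1\quad\text{on }[t_{k+1},\bar t].
\end{equation}
Consider any $s\in J_k$ with $\Phi_{k+1}(s)>1$. Put $\sigma=s-t_{k+1}$ and $\beta_i=2\lambda\Psi'(p^{k+1}_i(s))$. By \eqref{Psi}, $\sum_im_i\beta_i>1$. Let $\langle\cdot\rangle$ denote the average over the nodes with weights $m_i\beta_i$.

Since $\Psi$ is convex and $\Phi_{k+1}(s)>\tilde\Phi_k(s)$, we have $\langle p^{k+1}(s)-\tilde p^k(s)\rangle>0$. Now
\[
\frac{p^{k+1}(s)-\tilde p^k(s)}h=\Theta'(\sigma)-C_2\rho+\frac{hM}\tau+2M\rho^2+\frac\theta h-\frac{\bar u^{k+1}-g^k}h-2M\Pi(\cdot,s).
\]
Using \eqref{small}, we deduce
\[
\Bigl\langle\frac{\bar u^{k+1}-g^k}h+2M\Pi(\cdot,s)\Bigr\rangle\le\Theta'(\sigma)-C_2\rho+C\rho .
\]
On the other hand, Proposition~\ref{prop:key} gives
\[
\Bigl\langle\K(\cdot,s)+f(\cdot,t_k)-\frac{\bar u^{k+1}-g^k}h\Bigr\rangle\le C\rho .
\]
We add the two inequalities and use $|f(\cdot,s)-f(\cdot,t_k)|\le C\rho$. For $C_2$ large we obtain
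\begin{equation}\label{drift}
\langle R(\cdot,s)\rangle\le\Theta'(s-t_{k+1})\qquad\text{whenever }s\in J_k\text{ and }\Phi_{k+1}(s)>1 .
\end{equation}

We have $R\ge-M-\Lambda>-2M=\Theta'(0)$ and $t_{k+1}\in J_k$. So \eqref{drift} forces $\Phi_{k+1}(t_{k+1})\le1$.

Next, put $r_i(s)=R(x_i,s)-\Theta'(s-t_{k+1})$ for $s\le t_k+3\tau$, and $r_i(s)=0$ for larger $s$. In the second range $\Theta'(s-t_{k+1})\ge2M$, because $h\le\tau$. By Lemma~\ref{lem:barrier}(b), the function $p_i^{k+1}$ is therefore, on $[t_{k+1},\bar t]$, the sum of a primitive of $r_i$ and a left-continuous nonincreasing function. As $\Psi$ is nondecreasing and of class $C^1$, it follows that
\[
\Phi_{k+1}(t)-\Phi_{k+1}(t')\le\int_{t'}^t\sum_im_i\Psi'(p_i^{k+1}(s))\,r_i(s)\,ds\qquad\text{for }t_{k+1}\le t'<t\le\bar t .
\]
By \eqref{drift}, the integrand is nonpositive wherever $\Phi_{k+1}>1$. Suppose that $\Phi_{k+1}(t)>1$ for some $t$, and let $t'$ be the supremum of the times in $[t_{k+1},t]$ at which $\Phi_{k+1}\le1$. By left-continuity $\Phi_{k+1}(t')\le1$, and the last inequality gives a contradiction. This proves \eqref{step2}.

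\textbf{Step 3.} (The redistancing step.) Let $1\le k\le n$ and $s\in J_k$, and assume that $\Phi_k(s)\le1$. By \eqref{Psi} and $m_i\ge\e^N/\Lambda$, we have $p^k(s)\le C\eta$ at every node. Hence
\[
u^k\ge w(\cdot,s)-a,\qquad\text{where}\quad a=a_k(s)+h\varkappa+C\eta\le\rho/12,
\]
and Lemma~\ref{lem:redist} applies. At a node where $\Pi(\cdot,s)\le\rho^2$, inequality \eqref{red1} gives
\[
\tilde p^k(s)\le\max\bigl\{p^k(s),\ C\eta-\tfrac\delta2-(C_0\eta-\delta)^+\bigr\}\le\max\{p^k(s),-4\eta\}.
\]
Here we used $\frac\delta2+(C_0\eta-\delta)^+\ge C_0\eta/2$ and took $C_0$ large. At the other nodes, \eqref{red2} and \eqref{small} give, for $c$ small,
\[
\tilde p^k(s)\le-\tfrac{\rho^3}4+\tfrac{3\delta}2+C\eta+2hM\le-4\eta .
\]
In both cases $\Psi(\tilde p^k(s))\le\Psi(p^k(s))$. Thus $\tilde\Phi_k(s)\le1$, which closes the induction.

Finally, take $k=n$ and $s=t_n$ in Step 3. Lemma~\ref{lem:redist} shows that $u^n>0$ at the nodes where $d(\cdot,t_n)<7\rho/8$. We conclude by Lemma~\ref{lem:thick}(i).
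\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat the nodes where $U$ is positive. Indeed, the ROF step is odd in its datum, and we have used the redistancing only through \eqref{clamp} and Lemma~\ref{lem:sd}, which hold with both signs. So the same argument applies to $(-u^k,-U,-f)$.

\textbf{Step 1.} (Smooth norms, with $L\ge2\Lambda$.) Let $c,T_0$ be as in Proposition~\ref{prop:avoid}, with $c\le\min\{1,T_0/2\}$. Fix $k$, and put
\[
J=\lfloor2t_k/T_0\rfloor+1,\qquad\rho_j=(10\Lambda^2)^{J-j}\,\Err/c\quad(1\le j\le J),\qquad\ell=\Err+5\Lambda^3\rho_1 .
\]
Then $\rho_1\le\ell\le Ce^{Ct_k}\Err$. If $\rho_1>c$, the statement is empty for $C$ large, since $|U|\le\sqrt N$. So assume $\rho_1\le c$.

Let $F(t)=\{U(\cdot,t)\ge\ell\}$. Where $\dist(\cdot,F(0))<5\Lambda^2\rho_1$ we have $U_0>\Err$, so $u^0>0$ at such nodes. Since $h\le T_0/2$, we can split $[0,t_k]$ into at most $J$ intervals of length at most $T_0$ with endpoints in $h\Z$. We apply Proposition~\ref{prop:avoid} on the $j$-th interval with $\rho=\rho_j$. As $\rho_j/2=5\Lambda^2\rho_{j+1}$, each conclusion is the hypothesis of the next application. Hence $u^k>0$ at the nodes of $F(t_k)$.

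\textbf{Step 2.} (General norms.) Fix the discrete flow and $k$. Let $\phi_n\to\phi$ and $\psi_n\to\psi$ be smooth norms satisfying \eqref{data} with $2\Lambda$. For each $j<k$, the function $\sd_\e(u^j)$ computed with $\psi_n$ converges to the one computed with $\psi$. By strict convexity, $\mathrm{ROF}(g^j+hf(\cdot,t_j))$ computed with $\phi_n$ converges to $\bar u^{j+1}$.

Therefore, for $n$ large, $u^0,\dots,u^k$ is the beginning of a discrete flow for $(\phi_n,\psi_n)$, with $2\Lambda$ and $\varkappa+\e$ in place of $\Lambda$ and $\varkappa$. We take for $C_0$ the constant of the smooth case associated with $2\Lambda$. Since $\e\le\Err$, the change of $\varkappa$ at most doubles $\Err$. Step 1 thus applies to the level set solutions $U_n$ for $(\phi_n,\psi_n)$, with constants independent of $n$. We let $n\to\infty$, using Theorem~\ref{thm:known}(ii), and increase $C$.
\end{proof}

We now deduce the statements made in the introduction. In both corollaries $u^0=U_0$ at the nodes.

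\begin{corollary}\label{cor:rates}
Let $\varkappa=0$. For all $\e\le1/4$ and $h\le1$, the conclusion of Theorem~\ref{thm:main} holds with $\Err$ replaced by
\begin{align*}
&h^{1/4}+\e^{1/5}|\log\e|^{1/2}&&\text{if }\ \delta=\e^{3/5}|\log\e|\ \text{ and }\ \mu=\e^{2/5}|\log\e|,\\
&h^{1/4}+\e^{1/7}|\log\e|^{1/3}&&\text{if }\ \delta=\e^{3/7}|\log\e|\ \text{ and }\ \mu=0 .
\end{align*}
\end{corollary}

\begin{proof}
We may assume that $\e$ is small, since otherwise the statement is empty for $C$ large. Take $\lambda=\e^{3/5}/C_0$ in the first case and $\lambda=\e^{3/7}/C_0$ in the second. The fifth term of \eqref{error} vanishes in both cases. The fourth vanishes in the first case and is $O(\e^{1/7})$ in the second.
\end{proof}

\begin{corollary}\label{cor:conv}
Let $\Lambda,L$ be fixed, and let $\e,h,\delta,\mu,\varkappa\to0$ subject to \eqref{regime}. Then every Kuratowski limit point $E$ of the sets $\{(x_i,t_k):u_i^k\le0\}$ satisfies
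\[
\overline{\{U<0\}}\subseteq E\subseteq\{U\le0\}.
\]
In particular these sets converge to $\{U\le0\}$ whenever $\overline{\{U<0\}}=\{U\le0\}$.
\end{corollary}

\begin{proof}
Let $Q$ be the quotient in \eqref{regime}, and take
\[
\lambda=\frac{Q^{1/2}\e}{\max\{\mu,\sqrt\e\}}=\frac{\max\{\delta,h\}}{Q^{1/2}|\log\e|}.
\]
For $Q\ge C_0^2$ we have $\lambda\ge C_0\e$. The fourth term of \eqref{error} vanishes if $\mu\ge\sqrt\e$, and is at most $C_0/Q$ otherwise. The fifth vanishes if $\delta\ge h$, and is at most $C_0Q^{-1/2}$ otherwise. Hence $\Err\to0$, and the claim follows from Theorem~\ref{thm:main} and the continuity of $U$.
\end{proof}

By Theorem~\ref{thm:known}(iii), the last condition of the corollary holds for the datum $U_0-\ell$, for all but countably many levels $\ell$.

\begin{remark}[A tolerance of order $\e$ is needed]\label{rem:pinning}
Suppose that distinct nodes are at least $\e/\Lambda$ apart, and take $S=\sd_\e(u^k)$ and $\varkappa=0$. Then $|S|\ge\e/\Lambda^2$, and $S$ satisfies \eqref{cap}. Let $I$ be the set of nodes where $u^{k+1}-S$ is maximal. The function $u^{k+1}-t\chi_I$ satisfies \eqref{cap} for small $t>0$, so minimality and (M2) give
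\[
\sum_{i\in I}m_i\bigl(u_i^{k+1}-g_i^k-hf(x_i,t_k)\bigr)\le\frac{Ch}\e\sum_{i\in I}m_i .
\]
Arguing in the same way at the minimum, we get $|u^{k+1}-S|\le\delta+Ch/\e$. If $\delta\le c\e$ and $h\le c\e^2$ with $c$ small, the set $\{u^k\le0\}$ therefore never moves. So for this choice of $S$, the tolerance $\e|\log\e|^2$ allowed by Corollary~\ref{cor:conv} is within a logarithmic factor of the smallest one that works for all time steps.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{lem:barrier}}\label{app}

All constants in this appendix depend only on $N$ and $\Lambda$. Put $P=e^{v/\lambda}$. Let $\chi$ vanish on $[0,\rho/16]$, equal $1$ on $[\rho/8,\infty)$, and be affine in between. Put $\zeta=-\chi(d)z$. Since $\chi(d)=1$ wherever $\Gamma'(d)\neq0$,
\begin{equation}\label{zeta}
\po(\zeta)\le1,\qquad\zeta\cdot\nabla P=\phi(\nabla P)\quad\text{a.e.}
\end{equation}
By Lemma~\ref{lem:thick}(ii) and (iii), we can fix $M=C_1/\rho>\Lambda$ so that
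\begin{equation}\label{speed}
\Div\zeta(\cdot,t)\ge-M\quad\text{on }\T,\qquad d(\cdot,t)\ge d(\cdot,s)-M(t-s)\qquad\text{for all }s\le t .
\end{equation}
In particular $\Div\zeta(\cdot,t)$ is a measure. It has zero mean, so its total variation on $\T$ is at most $2M$.

For fixed $(x,s)$, let $Y$ be a random vector with density $G(y)P(x+y,s)\,e^{-w(x,s)/\lambda}$. Define
\[
Z(x,s)=\E\,\zeta(x+Y,s),\qquad\Pi(x,s)=\E\,\chi_B(x+Y,s),\qquad H(x,s)=\frac{\E|Y-\E Y|^2+\alpha\lambda}{\alpha^2\lambda},
\]
where $\chi_B$ is the indicator function of $B$. In Steps 1 and 2 the time is fixed and omitted.

\textbf{Step 1.} (Proof of (c).) Let $q$ be a $2\Lambda$-Lipschitz function, and let $q^\sharp(x)$ be the maximum over $y$ of $q(x+y)-|y|^2/2\alpha$. The latter expression is at least $q^\sharp(x)-C\lambda$ on the ball of radius $\lambda$ around a maximum point. For $|y|\ge8\Lambda\alpha$ it is at most $q^\sharp(x)-|y|^2/4\alpha$. Hence
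\begin{equation}\label{laplace}
C^{-1}(\lambda/\alpha)^{N/2}\le e^{-q^\sharp/\lambda}\,G*e^{q/\lambda}\le C(\alpha/\lambda)^{N/2}.
\end{equation}
As $1\le\alpha/\lambda\le1/\e$, we get $|\lambda\log(G*e^{q/\lambda})-q^\sharp|\le C\eta$. Applying this to $v$ and using $v\le\rho-d$, we obtain the first assertion of (c). Applying it to $\rho-d$ and using \eqref{propv}, we obtain
\[
\Pi\,e^{w/\lambda}=G*(P\chi_B)\le\exp\Bigl(\frac{w^*+C\eta-\rho^3/4}\lambda\Bigr).
\]
This gives the second assertion, because $\rho^2\ge\e$.

\textbf{Step 2.} (Proof of \eqref{smooth}.) By \eqref{laplace} with $q=v$, the density of $Y$ on $\{|y|\ge8\Lambda\alpha\}$ is at most
\[
C\lambda^{-N}e^{-|y|^2/4\alpha\lambda}\le C\lambda^{-N}e^{-8\alpha/\lambda}e^{-|y|^2/8\alpha\lambda}.
\]
So this region contributes at most $C(\alpha\lambda)^{j/2}$ to $\E|Y|^j$, for $j=1,2,3$. Since $\lambda\le\alpha$, it follows that
\begin{equation}\label{moments}
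\E|Y|^j\le C\alpha^j,\qquad\E|Y-\E Y|^3\le C\alpha\,\E|Y-\E Y|^2+C(\alpha\lambda)^{3/2}\le C\alpha^3\lambda H .
\end{equation}
The density of $x+Y$ at a point $y'$ is proportional to $e^{x\cdot y'/\alpha\lambda}$ times a function of $y'$ alone. Write $\hat Y=Y-\E Y$ and $\hat\zeta=\zeta(x+Y)-Z(x)$. Differentiating in $x$ gives
\begin{gather*}
D^2w=\frac{\E[\hat Y\otimes\hat Y]}{\alpha^2\lambda}-\frac{\mathrm{Id}}\alpha,\qquad D^3w=\frac{\E[\hat Y\otimes\hat Y\otimes\hat Y]}{\alpha^3\lambda^2},\\
DZ=\frac{\E[\hat\zeta\otimes\hat Y]}{\alpha\lambda},\qquad D^2Z=\frac{\E[\hat\zeta\otimes\hat Y\otimes\hat Y]}{\alpha^2\lambda^2}.
\end{gather*}
Also $|\nabla w|=|\E\nabla v(x+Y)|\le2\Lambda\le L$, and $\po(Z)\le1$ by convexity. Together with \eqref{moments}, these formulas give all of \eqref{smooth}.

\textbf{Step 3.} (The inequality for $P$.) We prove the precise form of \eqref{convexform}. Let $\vartheta\ge0$ be smooth on $\T$. At time $r$ put
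\[
\mathcal L(r)=\int_\T\vartheta P\,\Div\zeta=-\int_\T\bigl(P\zeta\cdot\nabla\vartheta+\vartheta\,\phi(\nabla P)\bigr)\,dx,
\]
where we used \eqref{zeta}. By \eqref{speed},
\begin{equation}\label{frozen}
\mathcal L(r)\ge-M\int_\T\vartheta P\,dx .
\end{equation}
We claim that, for $0<s<t\le\bar t$,
\begin{equation}\label{weakP}
\lambda\int_\T\vartheta\bigl(P(t)-P(s)\bigr)dx\le\int_s^t\Bigl(\mathcal L(r)+\int_\T\vartheta P\,(f+2M\chi_B+C\rho)\,dx\Bigr)dr .
\end{equation}

Let $s\le s'<s''\le t$ with $s''-s'\le\rho/8M$, and put $\Gamma_1=\min\{\Gamma',1\}$. By the convexity of the exponential and of $\Gamma$, and by \eqref{speed},
\begin{align*}
\lambda\bigl(P(s'')-P(s')\bigr)&\le-P(s'')\,\Gamma'(d(s'))\bigl(d(s'')-d(s')\bigr)\\
&\le-P(s'')\,\Gamma_1(d(s'))\bigl(d(s'')-d(s')\bigr)+\rho^2M(s''-s')P(s'').
\end{align*}
The function $\vartheta_1=\vartheta P(s'')\Gamma_1(d(s'))$ is Lipschitz, nonnegative, and supported in $\{d(s')\ge\rho/4\}$. On its support we have $d\ge\rho/8$, and hence $z=-\zeta$, at all times in $[s',s'']$. We may therefore test Lemma~\ref{lem:thick}(iv) with $\vartheta_1$ and integrate from $s'$ to $s''$; the left-continuity of $d$ allows arbitrary endpoints. This gives
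\[
\lambda\int_\T\vartheta\bigl(P(s'')-P(s')\bigr)dx\le\int_{s'}^{s''}\Bigl(\int_\T\vartheta_1\Div\zeta+\int_\T\bigl(\vartheta_1(f+C\rho+Cd)+\rho^2M\vartheta P(s'')\bigr)dx\Bigr)dr .
\]
We sum over a partition of $[s,t]$ and let its mesh tend to zero. The map $r\mapsto d(r)\in C(\T)$ is left-continuous, hence continuous outside a countable set, and the measures $\Div\zeta(r)$ have bounded mass. By dominated convergence, the left-hand side of \eqref{weakP} is at most
\[
\int_s^t\Bigl(\int_\T\vartheta P\,\Gamma_1(d)\Div\zeta+\int_\T\vartheta P\bigl(\Gamma_1(d)(f+C\rho+Cd)+\rho^2M\bigr)dx\Bigr)dr .
\]
Now we use the bounds
\begin{gather*}
\Gamma_1(d)(\Div\zeta+f)\le\Div\zeta+f+(M+\Lambda)\bigl(1-\Gamma_1(d)\bigr),\\
1-\Gamma_1(d)\le\rho^2+\chi_B,\qquad d\le3\rho+C\chi_B .
\end{gather*}
Since $\rho^2M=C_1\rho$, and $\Lambda+C\le M$ for $\rho$ small, they give \eqref{weakP}.

\textbf{Step 4.} (Conclusion.) Fix $x$, and let $\vartheta$ be the periodization of $G(\cdot-x)$. Then $\int_\T\vartheta P=e^{w/\lambda}$. By Jensen's inequality,
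\[
\mathcal L\le\Div\bigl(G*(P\zeta)\bigr)-\phi\bigl(\nabla(G*P)\bigr)=\Div\bigl(e^{w/\lambda}Z\bigr)-\phi\bigl(\nabla e^{w/\lambda}\bigr)=e^{w/\lambda}\K
\]
at the point $x$. With \eqref{frozen} this gives $\K\ge-M$, and completes the proof of (a).

By \eqref{moments}, $\E f(x+Y,r)\le f(x,r)+C\rho$. So \eqref{weakP} becomes
\[
\lambda\bigl(e^{w(x,t)/\lambda}-e^{w(x,s)/\lambda}\bigr)\le\int_s^te^{w(x,r)/\lambda}R(x,r)\,dr .
\]
The left-hand side is at least $e^{w(x,s)/\lambda}(w(x,t)-w(x,s))$. Dividing by $e^{w(x,s)/\lambda}$ and summing over fine partitions, we obtain the second inequality in (b). Finally, \eqref{speed} and $0\le\Gamma'\le2$ give $v(t)\le v(s)+2M(t-s)$. This bound passes from $v$ to $w$, and so does the left-continuity in time. \qed

\end{document}
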